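\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rt}{\rightarrow}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\projdim}{\operatorname{projdim}}
\newcommand{\image}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Betti numbers and Hilbert polynomials]{Betti numbers and Hilbert polynomials of Tor over hypersurface rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an $\m$-primary ideal of a $d$-dimensional hypersurface ring $(A,\m)$, with $d \geq 1$. Puthenpurakal proved that the Hilbert polynomial of $n \mapsto \ell(\Tor^A_1(M, A/I^{n+1}))$ has the same degree for all non-free maximal Cohen-Macaulay modules $M$. His proof depends on Takahashi's classification of thick subcategories. We give a short direct proof, by showing that this function lies between two positive multiples of the Betti number $\beta_{d+1}(A/I^{n+1})$. One bound is a count of ranks in a tensor product of minimal resolutions, and the other comes from the Artin-Rees lemma.
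\end{abstract}
\maketitle

\section{Introduction}

Let $(A,\m,k)$ be a hypersurface ring of dimension $d \geq 1$. Thus $A$ is a Noetherian local ring whose completion is $Q/(f)$, with $(Q,\n)$ regular local and $0 \neq f \in \n^2$. All modules are finitely generated. We write $\ell$ for length and $\beta_i(N) = \ell(\Tor_i^A(N,k))$ for the Betti numbers of $N$. For an $\m$-primary ideal $I$ and a maximal Cohen-Macaulay (MCM) module $M$, put
\[
t_I(M,n) = \ell(\Tor^A_1(M, A/I^{n+1})) \quad \text{and} \quad b_I(n) = \beta_{d+1}(A/I^{n+1}).
\]
For every module $N$ and every $i$, the length of $\Tor_i^A(N, A/I^{n+1})$ is a polynomial in $n$ for $n \gg 0$; see \cite[Theorem 2]{K} or \cite[Corollary 4]{Theo}. By the degree of such a function we mean the degree of that polynomial, the zero polynomial having degree $-1$.

Puthenpurakal \cite[Theorem 1.1]{P1} discovered that the degree of $t_I(M,-)$ does not depend on the non-free MCM module $M$. The purpose of this note is to give a simpler proof of his theorem, in the following form.

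\begin{theorem}\label{main}
Let $(A,\m)$ be a hypersurface ring of dimension $d \geq 1$, let $I$ be $\m$-primary and let $M$ be a non-free MCM $A$-module. There is a constant $C \geq 1$ such that
\[
C^{-1}\, b_I(n) \ \leq \ t_I(M,n) \ \leq \ C\, b_I(n) \quad \text{for all } n \geq 0.
\]
In particular the degree of $t_I(M,-)$ is the integer $r_I = \deg b_I \geq -1$, which is independent of $M$.
\end{theorem}

The companion results for Ext, due to the same author (see \cite{P1} and \cite[Theorems 8.6 and 9.12]{P2}), then follow by duality.

\begin{corollary}\label{ext}
(with hypotheses as in \ref{main}) Both of the functions
\[
n \mapsto \ell(\Ext^1_A(M, A/I^{n+1})) \quad \text{and} \quad n \mapsto \ell(\Ext^{d+1}_A(A/I^{n+1}, M))
\]
have degree $r_I$.
\end{corollary}

\begin{s}
The proof in \cite{P1} takes place in the stable category of MCM modules. Takahashi's classification of its thick subcategories \cite[6.6]{T} handles the modules that are free on the punctured spectrum, and an induction on the dimension of the non-free locus handles the rest. The extension to dominant rings in \cite{P3} also works with thick subcategories; to apply it to hypersurfaces one again needs Takahashi's theorem.

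Another route is available from work of Paul and Puthenpurakal \cite{PP} over Gorenstein rings, whose main tool is induction with superficial and filter-regular elements. They show that the $d^{th}$ syzygy of $k$ gives the largest degree among MCM modules \cite[Theorem I]{PP}. If $k$ is uncountable, they also show that a non-free MCM test module attains this degree for infinitely many of the functors $\Tor_i$ \cite[Theorem VII]{PP}. To deduce the hypersurface case one enlarges the residue field, uses periodicity, and invokes the theorem of Huneke and Wiegand \cite[1.9]{HW}: if $\Tor_i^A(M,N) = 0$ for $i \gg 0$ over a hypersurface, then $M$ or $N$ has finite projective dimension.
\end{s}

\emph{Technique of the proof:} We use none of the results just described, and we estimate lengths rather than degrees. For the lower bound we fix $n$, tensor the minimal resolutions of $M$ and $A/I^{n+1}$, and count ranks as the \emph{homological} degree tends to infinity. The idea of such a count is due to Miller \cite{M}, who used it, when the higher Tor modules vanish, to simplify proofs of Huneke and Wiegand. The point here is that without any vanishing it still gives an inequality, and the constant in that inequality does not depend on $n$. For the upper bound we cut $M$ down to a module of finite length by regular elements that kill the relevant Tor modules for all $n$ at once. Elements of this kind are also used in \cite{P1}, in the induction on the non-free locus.

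The note is arranged as follows. Section two collects standard facts. Section three contains the two bounds and the proof of Theorem \ref{main}. Corollary \ref{ext} is deduced in section four.

\section{Preliminaries}

In this section we record two general estimates for lengths, and then the one property of hypersurfaces on which Theorem \ref{main} rests.

\begin{s}\label{comp}
Let $T$ be a module of finite length and $N$ any module. Induction along a composition series of $T$ gives
\[
\ell(\Tor_i^A(T,N)) \leq \ell(T)\, \beta_i(N) \quad \text{for all } i \geq 0.
\]
\end{s}

\begin{s}\label{kunneth}
Let $Y$ be a complex of finite free $A$-modules with $Y_i = 0$ for $i < 0$. The K\"unneth spectral sequence \cite[Theorem 5.6.4]{W} is a first quadrant spectral sequence
\[
E^2_{p,q} = \Tor_p^A(H_q(Y), k) \ \Longrightarrow \ H_{p+q}(Y \otimes_A k).
\]
Suppose every $H_q(Y)$ has finite length. Since $E^\infty_{p,q}$ is a subquotient of $E^2_{p,q}$, we obtain from \ref{comp} that
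\[
\ell(H_j(Y \otimes_A k)) \ \leq \sum_{p+q = j} \beta_p(k)\, \ell(H_q(Y)) \quad \text{for all } j \geq 0.
\]
\end{s}

The next lemma is a well-known consequence of Eisenbud's matrix factorizations \cite{E}; part (1) also appears in \cite[Section 2]{P1}. We include the proof.

\begin{lemma}\label{constant}
Let $A$ be a hypersurface ring of dimension $d$, let $M$ be an MCM $A$-module and let $X$ be an $A$-module of finite length.
\begin{enumerate}[\rm (1)]
\item $\ell(\Tor_i^A(M,X))$ is the same for all $i \geq 1$. In particular, so is $\beta_i(M)$.
\item $\beta_i(X)$ is the same for all $i \geq d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Completion does not change these lengths, so let $A = Q/(f)$. The Auslander-Buchsbaum formula gives $\projdim_Q M = 1$, and $M$ is a torsion $Q$-module. So there is an exact sequence $0 \rt Q^r \xrightarrow{\phi} Q^r \rt M \rt 0$. As $fM = 0$, there is a square matrix $\psi$ with $\phi\psi = f \cdot \mathrm{id}$. As $\phi$ is injective, $\psi\phi = f \cdot \mathrm{id}$ too. If $\phi u = fv$, then applying $\psi$ and cancelling $f$ gives $u = \psi v$; the same holds with $\phi$ and $\psi$ exchanged. Therefore
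\begin{equation}\label{res}
\cdots \xrightarrow{\psi} A^r \xrightarrow{\phi} A^r \xrightarrow{\psi} A^r \xrightarrow{\phi} A^r \rt M \rt 0
\end{equation}
is exact. Tensoring this resolution with $X$, we find for every $i \geq 1$, odd or even,
\[
\ell(\Tor_i^A(M,X)) = \ell(X^r) - \ell(\phi X^r) - \ell(\psi X^r).
\]
For the assertion about $\beta_i(M)$ take $X = k$.

(2) The $d^{th}$ syzygy $S$ of $k$ is MCM, and $\beta_i(X) = \ell(\Tor^A_{i-d}(S,X))$ for $i \geq d+1$. Apply (1) to $S$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the lower bound, in which the ideal $I$ plays no role.

\begin{lemma}\label{lower}
(with hypotheses as in \ref{constant}) We have
\[
\beta_1(M)\, \beta_{d+1}(X) \ \leq \ \beta_{d+1}(k)\, \ell(\Tor_1^A(M,X)).
\]
\end{lemma}

\begin{proof}
Let $Y$ be the tensor product of the minimal free resolutions of $M$ and $X$. Then $H_q(Y) = \Tor_q^A(M,X)$ has finite length. The differential of $Y \otimes_A k$ is zero, so the length of $H_j(Y \otimes_A k)$ is the rank of $Y_j$. Thus \ref{kunneth} reads
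\[
\sum_{p+q=j} \beta_p(M)\, \beta_q(X) \ \leq \sum_{p+q=j} \beta_p(k)\, \ell(\Tor_q^A(M,X)).
\]
By Lemma \ref{constant}, each of the four sequences occurring here is constant from index $d+1$ on. So the terms are bounded independently of $j$. Moreover, with at most $2d+2$ exceptions, the $j+1$ terms on the left equal $\beta_1(M)\beta_{d+1}(X)$ and those on the right equal $\beta_{d+1}(k)\,\ell(\Tor_1^A(M,X))$. Divide by $j$ and let $j \rt \infty$.
\end{proof}

The upper bound holds over any Noetherian local ring.

\begin{lemma}\label{upper}
Let $(A,\m)$ be a Noetherian local ring, $I$ an $\m$-primary ideal and $N$ a Cohen-Macaulay $A$-module. Fix $i \geq 1$. There is a constant $D$ such that
\[
\ell(\Tor_i^A(N, A/I^n)) \leq D\, \beta_i(A/I^n) \quad \text{for all } n \geq 1.
\]
\end{lemma}

\begin{proof}
We use induction on $\dim N$. If $\dim N = 0$, then $D = \ell(N)$ works by \ref{comp}.

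Let $\dim N > 0$. Take a minimal free resolution $F$ of $N$ and let $Z$ be the image of $F_i \rt F_{i-1}$. Then
\[
\Tor_i^A(N, A/I^n) \cong \Tor_1^A(F_{i-1}/Z, A/I^n) \cong (Z \cap I^nF_{i-1})/I^nZ.
\]
By the Artin-Rees lemma there is $c \geq 1$ with $Z \cap I^nF_{i-1} \subseteq I^{n-c}Z$ for all $n \geq c$. So $I^c$ kills $\Tor_i^A(N, A/I^n)$ for $n \geq c$. It does so for $n < c$ as well, since it then kills $A/I^n$.

As $\depth N > 0$, the $\m$-primary ideal $I^c$ contains an $N$-regular element $x$. Because $x$ acts as zero on $\Tor_i^A(N, A/I^n)$, the exact sequence $0 \rt N \xrightarrow{x} N \rt N/xN \rt 0$ yields injections
\[
\Tor_i^A(N, A/I^n) \hookrightarrow \Tor_i^A(N/xN, A/I^n) \quad \text{for all } n \geq 1.
\]
The module $N/xN$ is Cohen-Macaulay of dimension $\dim N - 1$. The constant which the induction hypothesis provides for $N/xN$ therefore works for $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
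Since $M$ is not free, $\beta_1(M) \geq 1$. So Lemma \ref{lower}, with $X = A/I^{n+1}$, gives
\[
b_I(n) \leq \beta_{d+1}(k)\, t_I(M,n) \quad \text{for all } n \geq 0.
\]
By Lemma \ref{constant}(1) and Lemma \ref{upper} there is a constant $D$ with
\[
t_I(M,n) = \ell(\Tor^A_{d+1}(M, A/I^{n+1})) \leq D\, b_I(n) \quad \text{for all } n \geq 0.
\]
Take $C = \max\{1, D, \beta_{d+1}(k)\}$. The functions $t_I(M,-)$ and $b_I$ are non-negative and eventually polynomial, and each is at most $C$ times the other. So either both polynomials are zero, or both are non-zero and of the same degree.
\end{proof}

\begin{remark}
Lemma \ref{lower} is an equality when $X = k$, so its constant cannot be improved. It is a quantitative form of the Huneke-Wiegand theorem for a module $X$ of finite length: if $\Tor_1^A(M,X) = 0$, it says that $M$ is free or $\projdim X \leq d$.
\end{remark}

\section{Proof of Corollary \ref{ext}}

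In this section we express both Ext functions through Tor.

\begin{s}\label{gor}
Write $M^* = \Hom_A(M,A)$. A hypersurface ring is Gorenstein, so the following facts are available \cite[Section 3.3]{BH}. If $M$ is MCM, then $M^*$ is MCM, $M^{**} \cong M$, and $\Ext^p_A(M,A) = 0$ for $p > 0$. If $T$ has finite length, then $\Ext^p_A(T,A) = 0$ for $p \neq d$, and $\ell(\Ext^d_A(T,A)) = \ell(T)$.
\end{s}

\begin{proof}[Proof of Corollary \ref{ext}]
By \ref{gor} the module $M^*$ is MCM and not free, so Theorem \ref{main} applies to it. It is therefore enough to show that, for every $X$ of finite length,
\[
\ell(\Ext^1_A(M,X)) = \ell(\Tor_1^A(M^*,X)) = \ell(\Ext_A^{d+1}(X,M)).
\]
We may complete, so that $M$ has the resolution \eqref{res}.

The transposed matrices satisfy $\phi^t\psi^t = \psi^t\phi^t = f \cdot \mathrm{id}$, so they too form an exact alternating complex on $A^r$. Hence, over $A$, we have $M^* \cong \ker \phi^t = \image \psi^t \cong \coker \phi^t$. Thus $M^*$ is resolved as in \eqref{res}, with $\phi^t, \psi^t$ in place of $\phi, \psi$. It follows that $\Ext^1_A(M,X)$ and $\Tor_2^A(M^*,X)$ are both the homology of
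\[
X^r \xrightarrow{\phi^t} X^r \xrightarrow{\psi^t} X^r.
\]
Lemma \ref{constant}(1) now gives the first equality.

For the second, let $G$ be a minimal free resolution of $X$. As $M \cong M^{**}$, we have $\Hom_A(G,M) \cong \Hom_A(M^* \otimes_A G, A)$. The functors $\Ext_A^p(-,A)$ with $p > 0$ vanish on the terms of $M^* \otimes_A G$, so there is a spectral sequence
\[
\Ext^p_A(\Tor_q^A(M^*,X), A) \ \Longrightarrow \ \Ext_A^{p+q}(X,M).
\]
By \ref{gor} it is concentrated in the column $p = d$. So $\Ext_A^{d+1}(X,M)$ is isomorphic to $\Ext^d_A(\Tor_1^A(M^*,X),A)$, which has the same length as $\Tor_1^A(M^*,X)$.
\end{proof}

\end{document}
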